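\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\La}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ls}{(-\La)}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\Dom}{\operatorname{Dom}}

\title[A short proof of a nonlocal parabolic Harnack inequality]{A short proof of the Harnack inequality for fractional powers of parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the scale invariant Harnack inequality for $(\p_t-\La)^s$, $0<s<1$, due to Banerjee, Garofalo, Munive and Nhieu. An explicit average turns each time slice of a nonnegative solution into the final value of a nonnegative solution of the ordinary heat equation for $\La$. No extension problem and no weighted theory are needed, and the constant is independent of $s$. The same argument covers $\Ls^s$.
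\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For the fractional Laplacian the Harnack inequality can be read off the explicit Poisson kernel of a ball, see \cite{La}. When no such kernel is available, a common substitute is the extension method of Caffarelli and Silvestre \cite{CS}. One adds a variable $z>0$, solves a degenerate equation with the weight $z^{1-2s}$, and appeals to a weighted regularity theory such as that in \cite{FKS}. This method was brought to the fractional heat operator in \cite{NS} and \cite{ST}, and it led to Harnack inequalities in \cite{ST}, \cite{BaG} and \cite{BDS}. For time-independent operators in Carnot groups and in Dirichlet spaces, see \cite{FF} and \cite{BLS}.

This note concerns the theorem of Banerjee, Garofalo, Munive and Nhieu \cite{BGMN} on the powers $\cH^s$ of $\cH=\p_t-\La$. Here $\La$ is a sub-Laplacian satisfying a doubling condition and a Poincar\'e inequality. These hypotheses, and the domains $H^{2s}$ of $\cH^s$ and $W^{2s}$ of $\Ls^s$, are recalled in Section \ref{pl}. The proof in \cite{BGMN} starts from the classical theory of $\cH$. It solves the extension problem in the energy space, using contour integrals and Bessel functions. It then establishes weighted doubling, Poincar\'e and Sobolev inequalities in one more dimension, obtains from them a Harnack inequality for the extension operator, and concludes by reflection and passage to the trace.

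We show that the classical theory of $\cH$ is already enough. Let $P_\tau$ be the heat semigroup of $\La$, and let $P^{\cH}_\tau u(\cdot,t)=P_\tau(u(\cdot,t-\tau))$. Consider the measure
\[
d\mu(\theta)=c_s\,\frac{d\theta}{\theta^{s}(1+\theta)},\qquad c_s=\frac{1}{\Gamma(s)\Gamma(1-s)},
\]
which has mass one on $(0,\infty)$ by Euler's beta integral. Given $T\in\R$, we define the \emph{backward continuation} of $u$ from time $T$ by
\begin{equation}\label{W}
W_T(x,t)=\int_0^\infty P^{\cH}_{\theta(T-t)}u(x,t)\,d\mu(\theta),\qquad t<T.
\end{equation}
The next result takes the place of the extension problem. Its proof rests on the chain rule.

\begin{theorem}\label{back}
Let $0<s<1$ and $u\in H^{2s}$. For every $T\in\R$ the function $W_T$ is a square integrable weak solution of
\begin{equation}\label{eqW}
\cH W_T=\frac{(T-t)^{s-1}}{\Gamma(s)}\,\cH^s u\qquad\text{in }\Rn\times(-\infty,T).
\end{equation}
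Suppose in addition that $\cH^su=0$ in $B\times(T_0,0]$, where $B$ is a ball. Then $u$ has a continuous representative in this cylinder. For $T_0<T\le0$ the function $W_T$ has a continuous representative in $B\times(T_0,T]$, and
\begin{equation}\label{trace}
\cH W_T=0\ \text{ in }B\times(T_0,T),\qquad W_T(\cdot,T)=u(\cdot,T)\ \text{ in }B.
\end{equation}
\end{theorem}

When $u\ge0$, a change of variable in \eqref{W} shows that $(T-t)W_T$ is nondecreasing in $T$. This allows us to compare different time slices, and gives in a few lines the main result of \cite{BGMN}, which is Theorem 1.2 there.

\begin{theorem}\label{parharnack}
Let $0<s<1$. If $u\in H^{2s}$ is nonnegative in $\Rn\times\R$ and satisfies $\cH^su=0$ in $B(x,2r)\times(-2r^2,0]$, then
\begin{equation}\label{parhar}
\sup_{B(x,r)\times(-r^2,-\frac{r^2}{2}]}u\ \le\ C\inf_{B(x,r)\times(-\frac{r^2}{4},0]}u.
\end{equation}
The constant $C$ depends only on the doubling and Poincar\'e constants in \eqref{hyp}. In particular, it does not depend on $s$.
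\end{theorem}

The same proof yields the time-independent result \cite[Theorem 1.3]{BGMN}.

\begin{theorem}\label{harnack}
Let $0<s<1$. If $u\in W^{2s}$ is nonnegative in $\Rn$ and satisfies $\Ls^su=0$ in $B(x,2r)$, then, with the same constant $C$,
\[
\sup_{B(x,r)}u\le C\inf_{B(x,r)}u.
\]
\end{theorem}

Formula \eqref{W} has a probabilistic origin, although no probability is used below. The measure $\mu$ is the Dynkin--Lamperti law of the relative overshoot of an $s$-stable subordinator above a given level, see \cite[Chapter III]{Be}. The idea of stopping a subordinator when it passes the exit time of the underlying process can be found in the work of Song and Vondra\v{c}ek \cite{SV}. The local parabolic Harnack inequality is also an ingredient of the Harnack inequality for subordinate killed Brownian motion in \cite{KSV}.

The closest analytic construction known to us comes from inverse problems. In \cite{CGRU} and \cite{LLU} a local solution is obtained by integrating the Caffarelli--Silvestre extension in $z$. In the parabolic case this solution is formally a multiple of $\cH^{s-1}u$, and so of the limit of $(T-t)^{1-s}W_T$ as $T\to\infty$. Keeping $T$ finite is what gives access to the values of $u$. We have not found \eqref{eqW}, or the present use of it, in the literature.

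Section \ref{pl} fixes the setting and states the classical facts that we use. Theorem \ref{back} and its time-independent version are proved in Section \ref{bc}, and the two Harnack inequalities in Section \ref{final}. No theorem of \cite{BGMN}, and no regularity result for a nonlocal or weighted operator, is invoked.

\section{Preliminaries}\label{pl}

The setting is that of \cite[Section 2]{BGMN}. Let $X=(X_1,\dots,X_m)$ be smooth vector fields in $\Rn$ such that $\La=-\sum_i X_i^\star X_i$ is locally subelliptic. We keep the symbol $\La$ for its Friedrichs extension in $L^2(\Rn)$, so that $(-\La v,v)=\|Xv\|^2_{L^2(\Rn)}$ for $v\in\Dom(\La)$. The operators $P_\tau=e^{\tau\La}$ form a strongly continuous semigroup of contractions in $L^2(\Rn)$, with a nonnegative kernel. The control distance
\[
d(x,y)=\sup\{|\vf(x)-\vf(y)| : \vf\in C^\infty(\Rn),\ |X\vf|\le1\}
\]
is supposed to satisfy \cite[Assumption A]{St1}: it induces the Euclidean topology, and its balls $B(x,r)$ are relatively compact. Finally, for all balls and all Lipschitz functions $v$ we assume
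\begin{equation}\label{hyp}
|B(x,2r)|\le C_D|B(x,r)|,\qquad \int_{B(x,r)}|v-v_{B(x,r)}|^2\le C_P\,r^2\int_{B(x,2r)}|Xv|^2,
\end{equation}
where $v_{B(x,r)}$ is the mean of $v$ over $B(x,r)$.

A weak solution of $\cH w=f$ in an open cylinder $Q$ is a function with $w,Xw\in L^2_{\rm loc}(Q)$ and
\[
\int_Q(Xw\cdot X\phi-w\,\p_t\phi)=\int_Qf\phi\qquad\text{for all }\phi\in C_0^\infty(Q).
\]
We call $w$ \emph{caloric} in $Q$ if $w\in L^2(Q)$ and $\cH w=0$ weakly in $Q$. The hypotheses \eqref{hyp} enter only through the following classical theorem on the local operator $\cH$.

\begin{theorem}[Grigor'yan, Saloff-Coste, Sturm]\label{local}
A caloric function in $B\times(T_0,T)$ has a continuous representative in $B\times(T_0,T]$. Moreover, there are constants $C_1,C_2$, depending only on $C_D$ and $C_P$, with the following properties.
\begin{itemize}
\item[(i)] If $w$ is caloric in $Q=B(x,\rho)\times(T-\rho^2,T)$, then
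\begin{equation}\label{mv}
|w(x,T)|\le C_1\Big(\frac1{|Q|}\int_Q|w|^{1/2}\Big)^2.
\end{equation}
\item[(ii)] If $w\ge0$ is caloric in $B(x,2r)\times(T-\frac74r^2,T)$, then
\begin{equation}\label{lh}
\sup_{B(x,\frac32r)\times(T-\frac54r^2,\,T-\frac14r^2)}w\ \le\ C_2\inf_{B(x,r)}w(\cdot,T).
\end{equation}
\end{itemize}
\end{theorem}

These are the mean value inequality, which holds with every positive exponent, and the Harnack inequality of \cite{Gry} and \cite{Sa}. For the present generality see \cite[Section 2]{St2}, \cite{St3} and \cite{LS}. A textbook account is in \cite[Chapter 5]{Sa2}. As usual, the proportions of the cylinders in \eqref{lh} affect only the constant. The final time is included because the local sup and H\"older estimates involve only the past, and therefore hold uniformly up to $t=T$.

We turn to the fractional powers. The operators $P^{\cH}_\tau$ form a strongly continuous semigroup of contractions in $L^2(\R^{n+1})$, with generator $-\cH$. The spectral resolution $-\La=\int_0^\infty\la\,dE(\la)$ and the Fourier transform in $t$ turn $\cH$ into multiplication by $\zeta=\la+2\pi i\sigma$. By definition, $\cH^s$ and $\Ls^s$ are the operators of multiplication by $\zeta^s$ and $\la^s$. We denote by $H^{2s}\subset L^2(\R^{n+1})$ and $W^{2s}\subset L^2(\Rn)$ their full domains, with the graph norms. In \cite{BGMN} these symbols stand for the closures of the Schwartz class in equivalent norms, so our spaces contain theirs.

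Let $\D$ be the linear span of the products $v(x)\vf(t)$ with $v\in\Dom(\La)$ and $\vf\in C_0^\infty(\R)$. This subspace of $\Dom(\cH)$ is dense in $L^2(\R^{n+1})$ and invariant under $P^{\cH}_\tau$. It is therefore dense in $\Dom(\cH)$ for the graph norm, see \cite[Proposition II.1.7]{EN}. Using $|\zeta|^s\le1+|\zeta|$ and truncation to $\{|\zeta|\le k\}$, we see that \emph{$\D$ is dense in $H^{2s}$}. For $u\in\D$, Balakrishnan's formula \cite{B} and an integration by parts in $\tau$ give
\begin{equation}\label{bal}
\Gamma(1-s)\,\cH^su=s\int_0^\infty\big(u-P^{\cH}_\tau u\big)\frac{d\tau}{\tau^{1+s}}=\int_0^\infty P^{\cH}_\tau(\cH u)\,\frac{d\tau}{\tau^{s}},
\end{equation}
where the integrals converge in $L^2(\Rn)$ for each fixed $t$.

\section{Backward continuation for $\cH^s$ and $\Ls^s$}\label{bc}

We write $S_T=\Rn\times(-\infty,T)$. Given $T$, and $\theta>0$, we set
\[
u_\theta(\cdot,t)=P_{\theta(T-t)}\big(u(\cdot,t-\theta(T-t))\big),\qquad t<T,
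\]
so that $W_T=\int_0^\infty u_\theta\,d\mu(\theta)$. Since $P_\tau$ is a contraction and $t\mapsto t-\theta(T-t)$ has slope $1+\theta\ge1$, we have $\|u_\theta\|_{L^2(S_T)}\le\|u\|_{L^2(\R^{n+1})}$. Hence \eqref{W} makes sense for every $u\in L^2(\R^{n+1})$ and every $T$, and
\begin{equation}\label{L2}
\|W_T\|_{L^2(S_T)}\le\|u\|_{L^2(\R^{n+1})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{back}]
We first prove \eqref{eqW} for $u=v(x)\vf(t)\in\D$. In this case $u_\theta=\vf(t-\theta(T-t))\,P_{\theta(T-t)}v$. The chain rule gives $\p_tu_\theta=(1+\theta)(\p_tu)_\theta-\theta(\La u)_\theta$, while $\La u_\theta=(\La u)_\theta$. Therefore
\[
\cH u_\theta=(1+\theta)(\cH u)_\theta.
\]
Fix $T'<T$. For $t\le T'$ the function $u_\theta(\cdot,t)$ vanishes outside a bounded set of pairs $(\theta,t)$, so we may apply $\cH$ under the integral sign in \eqref{W}. The factor $1+\theta$ cancels the one in $d\mu$, and we find
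\[
\cH W_T=c_s\int_0^\infty P^{\cH}_{\theta(T-t)}(\cH u)\,\frac{d\theta}{\theta^s}=c_s(T-t)^{s-1}\int_0^\infty P^{\cH}_\tau(\cH u)\,\frac{d\tau}{\tau^s}.
\]
By \eqref{bal} and linearity, this is \eqref{eqW} for all $u\in\D$.

For such $u$, multiply \eqref{eqW} by $W_T$ and integrate over $S_{T'}$. Since $W_T$ vanishes for very negative $t$, the term containing $\p_tW_T$ is nonnegative, and \eqref{L2} gives
\[
\|XW_T\|^2_{L^2(S_{T'})}\le\frac{(T-T')^{s-1}}{\Gamma(s)}\,\|\cH^su\|_{L^2(\R^{n+1})}\|u\|_{L^2(\R^{n+1})}.
\]
Thus $W_T$, $XW_T$ and the right-hand side of \eqref{eqW}, as elements of $L^2(S_{T'})$, depend linearly and boundedly on $u\in\D$ in the norm of $H^{2s}$. By density, \eqref{eqW} holds weakly for every $u\in H^{2s}$.

Suppose now that $\cH^su=0$ in $B\times(T_0,0]$, and let $T_0<T\le0$. By \eqref{eqW} and \eqref{L2}, $W_T$ is caloric in $B\times(T_0,T)$. Theorem \ref{local} allows us to define
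\[
u^*(x,T)=W_T(x,T),\qquad (x,T)\in B\times(T_0,0],
\]
and $u^*$ is continuous in $x$. It remains to show that $u^*$ is jointly continuous and equals $u$ almost everywhere.

For $0<h<T-T_0$ the function $W_T(x,t)-W_{T-h}(x,t-h)$ is caloric in $B\times(T_0+h,T)$, and it is the backward continuation of $u-u(\cdot,\cdot-h)$ from time $T$. If $Q=B(x,\rho)\times(T-\rho^2,T)$ lies in that cylinder, then \eqref{mv}, H\"older's inequality and \eqref{L2} give
\[
|u^*(x,T)-u^*(x,T-h)|\le C_1|Q|^{-1/2}\,\|u-u(\cdot,\cdot-h)\|_{L^2(\R^{n+1})}.
\]
As $h\to0^+$, the left-hand side therefore tends to zero uniformly on compact subsets of $B\times(T_0,0]$. Hence $u^*$ is jointly continuous.

Finally, consider the averages
\[
A_\delta(x,T)=\frac1\delta\int_0^\delta W_T(x,T-\tau)\,d\tau=\int_0^1\!\!\int_0^\infty P^{\cH}_{\theta\delta\eta}u(x,T-\delta\eta)\,d\mu(\theta)\,d\eta.
\]
By dominated convergence and the strong continuity of $P^{\cH}_\tau$ and of translations, $A_\delta\to u$ in $L^2(\R^{n+1})$ as $\delta\to0^+$. Along a sequence, then, $A_\delta(\cdot,T)\to u(\cdot,T)$ in $L^2(\Rn)$ for a.e.\ $T$. On the other hand, for each $T\in(T_0,0]$ the continuity of $W_T$ gives $A_\delta(\cdot,T)\to u^*(\cdot,T)$ a.e.\ in $B$. Thus $u=u^*$ a.e.\ in $B\times(T_0,0]$, and \eqref{trace} follows.
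\end{proof}

A nonzero time-independent function does not belong to $L^2(\R^{n+1})$, so we record that case separately. It is needed only for Theorem \ref{harnack}.

\begin{theorem}\label{backell}
Let $u\in W^{2s}$ satisfy $\Ls^su=0$ in a ball $B$, and define $W_T$ by \eqref{W}, with $P^{\cH}_\tau u=P_\tau u$. For all $T_0<T$ the function $W_T$ is caloric in $B\times(T_0,T)$, and $W_T(\cdot,T)$ is a continuous representative of $u$ in $B$.
\end{theorem}

\begin{proof}
We have $W_T(\cdot,t)=\int_0^\infty g(\la,t)\,dE(\la)u$, where $g(\la,t)=\int_0^\infty e^{-\theta(T-t)\la}d\mu(\theta)$. Here $g(0,t)=1$, and for $\la>0$
\[
\p_tg+\la g=c_s\,\la\int_0^\infty e^{-\theta(T-t)\la}\,\frac{d\theta}{\theta^s}=\frac{(T-t)^{s-1}}{\Gamma(s)}\,\la^s.
\]
Both terms on the left are nonnegative, so each is bounded by the right-hand side. By dominated convergence, $\p_tW_T$ and $\La W_T$ are continuous $L^2(\Rn)$-valued functions of $t<T$, and $\cH W_T=(T-t)^{s-1}\Ls^su/\Gamma(s)$. Moreover, $0\le g\le1$ and $g\to1$ as $t\to T^-$. Hence $W_T(\cdot,t)$ is bounded in $L^2(\Rn)$ and converges there to $u$. The conclusion follows from Theorem \ref{local}.
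\end{proof}

\section{Proof of the Harnack inequalities}\label{final}

Let $u\ge0$. The substitution $\tau=\theta(T-t)$ in \eqref{W} gives
\[
(T-t)\,W_T(x,t)=c_s\,(T-t)^s\int_0^\infty\frac{T-t}{T-t+\tau}\;P^{\cH}_\tau u(x,t)\,\frac{d\tau}{\tau^s}.
\]
Since $P^{\cH}_\tau u\ge0$, the right-hand side is nonnegative and nondecreasing in $T$. For $t_1<t_2$ we thus have
\begin{equation}\label{mono}
0\le W_{t_1}\le\frac{t_2-t}{t_1-t}\;W_{t_2}\qquad\text{a.e.\ in }S_{t_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{parharnack}]
Take $x_1,x_2\in B(x,r)$, $t_1\in(-r^2,-\frac{r^2}2]$ and $t_2\in(-\frac{r^2}4,0]$. By Theorem \ref{back}, for $i=1,2$ the nonnegative function $W_{t_i}$ is caloric in $B(x,2r)\times(-2r^2,t_i)$, and
\[
W_{t_i}(x_i,t_i)=u(x_i,t_i).
\]
Since $\frac{r^2}4<t_2-t_1<r^2$, the cylinder $Q=B(x_1,\frac r2)\times(t_1-\frac{r^2}4,t_1)$ satisfies
\[
Q\subset B(x,\tfrac32r)\times(t_2-\tfrac54r^2,\,t_2-\tfrac14r^2).
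\]
As $t_2-\frac74r^2>-2r^2$, we may apply \eqref{lh} to $W_{t_2}$. This gives $W_{t_2}\le C_2\,u(x_2,t_2)$ in $Q$, and so, by \eqref{mono},
\[
W_{t_1}\le\frac{5r^2}{4(t_1-t)}\;C_2\,u(x_2,t_2)\qquad\text{in }Q.
\]
We insert this bound in the mean value inequality \eqref{mv} for $W_{t_1}$ in $Q$, and obtain
\[
u(x_1,t_1)\le C_1C_2\,\frac{5r^2}{4}\Big(\frac4{r^2}\int_0^{r^2/4}\frac{d\tau}{\sqrt\tau}\Big)^2u(x_2,t_2)=20\,C_1C_2\,u(x_2,t_2).
\]
This proves \eqref{parhar} with $C=20\,C_1C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Repeat the preceding proof with $u(x,t)=u(x)$, using Theorem \ref{backell} in place of Theorem \ref{back}.
\end{proof}

\begin{remark}
The function $W_T$ involves only the values of $u$ before time $T$, so in Theorem \ref{parharnack} it suffices to have $u\ge0$ in $\Rn\times(-\infty,0]$. Also, the vector fields were used only through the energy $\|Xv\|_{L^2}^2$ and Theorem \ref{local}. The proof therefore applies to the generator of any symmetric, strongly local, regular Dirichlet form for which that theorem holds, such as those in \cite{St3}.
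\end{remark}

\end{document}
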